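\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{hone}{(H1)}
\newtheorem*{htwo}{(H2$'$)}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand\Ee{\mathbb{E}}
\newcommand\real{\mathbb{R}}
\newcommand\rd{{\mathbb{R}^d}}
\newcommand\I{\mathbf{1}}
\newcommand\dif{\mathrm{d}}
\newcommand\eup{\mathrm{e}}
\newcommand\iup{\mathrm{i}}
\newcommand\HS{\mathrm{HS}}
\newcommand\TV{\mathrm{TV}}
\newcommand\op{\mathrm{op}}
\newcommand\law{\mathrm{law}}
\newcommand\eps{\varepsilon}
\newcommand\sA{\mathscr{A}}
\newcommand\sC{\mathscr{C}}
\newcommand\sD{\mathscr{D}}
\newcommand\sL{\mathscr{L}}
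\DeclareMathOperator{\Div}{div}

\begin{document}
\title[Exact Wasserstein-$1$ distance between stable and Brownian SDEs]{The exact order of the Wasserstein-$1$ distance between SDEs with stable and Brownian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu_\alpha$ and $\mu_2$ be the ergodic measures of the equations
\[
 \dif X_t=b(X_t)\,\dif t+\sigma\,\dif L_t,\qquad \dif Y_t=b(Y_t)\,\dif t+\sigma\,\dif B_t
\]
in $\rd$, driven by a rotationally symmetric $\alpha$-stable process and by a Brownian motion. The matrix $\sigma$ is invertible. The drift $b$ is dissipative and Lipschitz at large distances, and it need not be continuous. For every such drift, every $d\geq1$ and every $\alpha\in(1,2)$ we prove that
\[
 W_1(\mu_\alpha,\mu_2)\asymp(2-\alpha)\sqrt d\left[\frac1{\alpha-1}+\log\Big(d\wedge\frac1{2-\alpha}\Big)\right],
\]
with constants independent of $d$ and $\alpha$. The upper bound also holds, uniformly in time, for solutions with a common starting point. In particular, the factor $d\log(1+d)$, which Deng, Schilling and Xu suggested to be optimal, can be replaced by $\sqrt d\log(1+d)$, and by nothing of smaller order.
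\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares the solutions of the stochastic differential equations (SDEs)
\begin{gather}
 \dif X_t=b(X_t)\,\dif t+\sigma\,\dif L_t,\quad X_0=x,\label{stableSDE}\\
 \dif Y_t=b(Y_t)\,\dif t+\sigma\,\dif B_t,\quad Y_0=y,\label{BMSDE}
\end{gather}
in $\rd$. Here $\sigma\in\real^{d\times d}$ is invertible, $B$ is a standard Brownian motion, and $L$ is the $\alpha$-stable L\'evy process with $\Ee\,\eup^{\iup\langle\xi,L_t\rangle}=\eup^{-t|\xi|^\alpha/2}$, $1<\alpha<2$. We ask how the distance between the ergodic measures $\mu_\alpha$ of $X$ and $\mu_2$ of $Y$ depends on $\alpha$ and $d$.

For dissipative drifts with three bounded derivatives, Deng, Schilling and Xu \cite{DSX} proved
\begin{equation}\label{old}
 W_1(\mu_\alpha,\mu_2)\leq\frac{C}{\alpha_0-1}(2-\alpha)\,d\log(1+d),\qquad 1<\alpha_0\leq\alpha<2.
\end{equation}
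They showed that the Ornstein--Uhlenbeck process attains the rate $2-\alpha$, and they suggested that the dependence on $d$ is optimal too. A total variation bound of the same form is due to Deng, Li, Schilling and Xu \cite{DLSX}. Jin and Zhang \cite{JZ} give the bound $C(\alpha_0)(2-\alpha)d$ for $W_1(\mu_\alpha,\mu_2)$, again with three bounded derivatives; this is the best dependence on $d$ that we know of. They also treat multiplicative noise and pairs of indices below $2$, which we do not consider. Liu, Ren and Wu \cite{LRW} obtain the rate $2-\alpha$ in weighted total variation for locally H\"older drifts, under a weaker dissipativity condition, with constants that depend on $d$ in an unspecified way. In these papers optimality is tested on the Ornstein--Uhlenbeck process.

We determine the order of $W_1(\mu_\alpha,\mu_2)$ jointly in $\alpha$ and $d$, for each Borel measurable drift with the following two properties.

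\begin{hone}
For some $\theta_0>0$ and $K\geq0$,
\[
 \langle x-y,b(x)-b(y)\rangle\leq-\theta_0|x-y|^2+K,\qquad x,y\in\rd.
\]
\end{hone}
\begin{htwo}
For some $\theta_1\geq\theta_0$,
\[
 |b(x)-b(y)|\leq\theta_1(1+|x-y|),\qquad x,y\in\rd.
\]
\end{htwo}

Condition \textbf{(H1)} is taken from \cite{DSX}. Condition \textbf{(H2$'$)} replaces the bounds on $\nabla b$, $\nabla^2b$ and $\nabla^3b$ assumed there. Our class of drifts is closed under bounded measurable perturbations.

For a bounded Borel drift, \eqref{stableSDE} has a unique weak solution, which is a strong Markov process with a transition density \cite[Theorem 1.2, Corollary 1.3]{CW}. For \eqref{BMSDE} this follows from Girsanov's theorem. By localization, these facts extend to drifts of linear growth, and hence they hold under \textbf{(H2$'$)}. We denote the solutions by $X_t^x$ and $Y_t^y$. Existence and uniqueness of $\mu_\alpha$ and $\mu_2$ are part of Lemma~\ref{approx}.

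\begin{notation}
The letters $c,C,c_1,C_1,\dots$ stand for positive constants which depend only on $\theta_0$, $\theta_1$, $K$, $\|\sigma\|_\op$ and $\|\sigma^{-1}\|_\op$. They never depend on $d$ or $\alpha$, and the same goes for the constants implicit in $\asymp$ and $O(\cdot)$.

We write $\mu(f)=\int f\,\dif\mu$. With the Euclidean norm $|\cdot|$, we set
\[
 \|F\|_\infty=\sup_x|F(x)|,\qquad [F]_\gamma=\sup_{x\neq y}\frac{|F(x)-F(y)|}{|x-y|^\gamma}.
\]
Let $\sC$ be the set of smooth functions whose derivatives of every order $k\geq1$ are bounded, $C_b^\infty$ the set of bounded functions in $\sC$, and $\sC_1=\{h\in\sC:\|\nabla h\|_\infty\leq1\}$. By mollification, the Wasserstein-$1$ and total variation distances are
\[
 W_1(\mu,\mu')=\sup_{h\in\sC_1}\{\mu(h)-\mu'(h)\},\qquad
 \|\mu-\mu'\|_\TV=\sup_{f\in C_b^\infty,\,|f|\leq1}\{\mu(f)-\mu'(f)\}.
\]
\end{notation}

\subsection{Main results}
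Set
\[
 \Psi(d,\alpha):=(2-\alpha)\sqrt d\left[\frac1{\alpha-1}+\log\Big(d\wedge\frac1{2-\alpha}\Big)\right],
 \qquad \ell_d:=\sqrt d\,\log(1+d).
\]

\begin{theorem}\label{upper}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2$'$)}}, for all $\alpha\in(1,2)$, $x,y\in\rd$ and $t>0$,
\begin{equation}\label{upper1}
 W_1\big(\law(X_t^x),\law(Y_t^y)\big)\leq C_1\eup^{-C_2t}|x-y|+C\,\Psi(d,\alpha).
\end{equation}
Consequently, $W_1(\mu_\alpha,\mu_2)\leq C\,\Psi(d,\alpha)$.
\end{theorem}

Every admissible drift attains this bound.

\begin{theorem}\label{lower}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2$'$)}}, for all $\alpha\in(1,2)$,
\[
 W_1(\mu_\alpha,\mu_2)\geq c\,\Psi(d,\alpha).
\]
Moreover, the limit $\kappa=\lim_{\alpha\uparrow2}W_1(\mu_\alpha,\mu_2)/(2-\alpha)$ exists, and $c\,\ell_d\leq\kappa\leq C\ell_d$.
\end{theorem}

Thus, for $\alpha\geq3/2$, the distance has order $(2-\alpha)\sqrt d\log(1+d)$ if $2-\alpha\leq1/d$, and order $(2-\alpha)\sqrt d\log\frac1{2-\alpha}$ otherwise. The proof also improves the bound of \cite{DLSX}.

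\begin{corollary}\label{tv}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2$'$)}}, for all $\alpha\in(1,2)$,
\[
 \|\mu_\alpha-\mu_2\|_\TV\leq C(2-\alpha)\sqrt d\,\log(1+d).
\]
\end{corollary}

Section~\ref{examples} shows that the dimensional factor in Corollary~\ref{tv} is optimal. It also shows that \textbf{(H2$'$)} cannot be dropped from Theorem~\ref{upper}, even for $d=2$ and $K=0$. The dependence of the constants on $\|\sigma^{-1}\|_\op$ is not listed in \cite{DSX}, but it is unavoidable both there and here. To see this, take a smooth drift with two distinct zeros $x,y$, and let $\alpha\uparrow2$ and then $\sigma\to0$ in \eqref{upper1}.

As in \cite{DSX}, the upper bound combines Duhamel's principle with the exponential contraction of \eqref{BMSDE}. We gain in the dimension by writing the difference of the generators through the heat semigroup and integrating it by parts against the law of $Y$. When $d$ is large compared with $(2-\alpha)^{-2}$, we use instead a Lindeberg replacement, in the spirit of \cite{CSX}, with step size $(2-\alpha)^2$.

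The lower bound explains the logarithm. The measure $\mu_2$ is concentrated near a shell of radius $\asymp\sqrt d$. For $1\ll w\ll\sqrt d$, jumps that leave this shell by a distance of order $w$ occur at a rate of order $(2-\alpha)\sqrt d/w$. Hence each dyadic value of $w$ above $1+\Psi(d,\alpha)$ contributes $(2-\alpha)\sqrt d$ to the distance.

\subsection{Preliminaries}
From now on we write
\[
 \eps=2-\alpha,\qquad\Psi=\Psi(d,\alpha),\qquad\omega(r)=r\wedge\sqrt r.
\]
Note that $\Psi\geq\eps\sqrt d$. If $\eps\sqrt d<1/4$, then $\sqrt d\leq d\wedge\eps^{-1}\leq d$, so
\begin{equation}\label{regime}
 \eps\sqrt d<\tfrac14\quad\Longrightarrow\quad\alpha>\tfrac74\ \text{ and }\ \Psi\asymp\eps\ell_d.
\end{equation}

We realize $L_t$ as $B_{S_t}$, where $S$ is a subordinator independent of $B$ with Laplace exponent $\frac12(2\lambda)^{\alpha/2}$; see \cite{Sato} for subordination and stable subordinators. The L\'evy measure of $S$ is
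\begin{equation}\label{nu}
 \nu(\dif r)=\frac{\eps m_\alpha}{2}\,r^{\eps/2-2}\,\dif r,\qquad
 m_\alpha=\frac{\alpha\,2^{\alpha/2-2}}{\Gamma(2-\alpha/2)}.
\end{equation}
The function $\alpha\mapsto m_\alpha$ is smooth and positive on $[1,2]$, and $m_2=1$. Since $\eps^\eps\asymp1$, we have for $\eps^3\leq v\leq1$
\begin{equation}\label{nuint}
\begin{gathered}
 \int_0^vr\,\nu(\dif r)=m_\alpha v^{\eps/2},\qquad
 \int_0^vr^2\,\nu(\dif r)\leq C\eps v,\\
 \int_v^\infty\omega\,\dif\nu\asymp\eps\Big[\frac1{\alpha-1}+\log\frac1v\Big].
\end{gathered}
\end{equation}
The moments of $S$ are
\begin{equation}\label{Smom}
 \Ee S_t^p=(2^{-\eps/2}t)^{2p/\alpha}\,\frac{\Gamma(1-2p/\alpha)}{\Gamma(1-p)},\qquad \operatorname{Re}p<\alpha/2.
\end{equation}
In particular,
\begin{equation}\label{mom}
 \Ee S_t^{-1}\leq Ct^{-2/\alpha},\qquad \Ee|L_t|\leq\frac{C\sqrt{dt}}{\alpha-1},\qquad 0<t\leq1.
\end{equation}

Let $P_tf(x)=\Ee f(X_t^x)$, $Q_tf(x)=\Ee f(Y_t^x)$ and $H_rf(x)=\Ee f(x+\sigma B_r)$. When we allow $\alpha=2$, we mean $S_t=t$ and $P_t=Q_t$. On $\sC$ the generators of $H$, $Q$ and $P$ are
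\begin{gather*}
 \sL f=\tfrac12\Div(\sigma\sigma^\top\nabla f),\qquad
 \sA^Qf=\langle b,\nabla f\rangle+\sL f,\\
 \sA^Pf=\langle b,\nabla f\rangle+\int_0^\infty(H_rf-f)\,\nu(\dif r).
\end{gather*}
By \eqref{nuint}, the difference $\sD:=\sA^P-\sA^Q$ equals
\begin{equation}\label{D}
 \sD f=\int_0^\infty\big(H_rf-f-r\I_{\{r\leq1\}}\sL f\big)\,\nu(\dif r)+(m_\alpha-1)\sL f.
\end{equation}
We will also use the elementary bound
\begin{equation}\label{heat}
 \|H_rf-H_sf\|_\infty\leq C\sqrt{d|r-s|}\,\|\nabla f\|_\infty.
\end{equation}

The hypotheses enter our proofs only through the next lemma.

\begin{lemma}\label{split}
Under \textup{\textbf{(H1)}} and \textup{\textbf{(H2$'$)}} we have $b=b_0+b_1$, where the components of $b_0$ lie in $\sC$, $b_0$ has a zero, and
\begin{equation}\label{split1}
\begin{gathered}
 \langle x-y,b_0(x)-b_0(y)\rangle\leq-c|x-y|^2,\\
 |b_0(x)-b_0(y)|\leq C|x-y|,\qquad\|b_1\|_\infty\leq C.
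\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta=\theta_0/(2\theta_1^2)$ and $T(x)=x+\delta b(x)$. Then
\[
 |T(x)-T(y)|^2\leq(1-\delta\theta_0)|x-y|^2+2\delta K+2\delta^2\theta_1^2.
\]
Hence $|T(x)-T(y)|\leq q\,(|x-y|\vee R)$ with $q=(1-\delta\theta_0/2)^{1/2}$ and some $0<R\leq C$. The restriction of $T$ to a maximal $R$-separated set is $q$-Lipschitz. By Kirszbraun's theorem it has a $q$-Lipschitz extension $T_0:\rd\to\rd$, and $\|T-T_0\|_\infty\leq2R$.

Let $T_1$ be the convolution of $T_0$ with a smooth probability density supported in the unit ball. It is $q$-Lipschitz, so it has a fixed point, and $\|T-T_1\|_\infty\leq2R+1$. Now take $b_0(x)=(T_1(x)-x)/\delta$.
\end{proof}

After a translation we may assume $b_0(0)=0$. We write $X^0,Y^0,P^0,Q^0$ for the solutions and semigroups with drift $b_0$, and $\varphi_t(x)$ for the flow of $b_0$. Let $b_1^n\in C_b^\infty$ be mollifications of $b_1$, so that $\|b_1^n\|_\infty\leq\|b_1\|_\infty$ and $b_1^n\to b_1$ almost everywhere. A superscript $n\geq1$ refers to the drift $b_0+b_1^n$. The following routine lemma is proved in Section~\ref{sec:approx}.

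\begin{lemma}\label{approx}
Let $\alpha\in(1,2]$. The semigroups $P$ and $P^n$ have unique invariant probability measures $\mu_\alpha$ and $\mu_\alpha^n$. These have finite first moments, which are at most $C\sqrt d$ if $\alpha=2$. As $n\to\infty$, we have $\law(X_t^{n,x})\to\law(X_t^x)$ and $\mu_\alpha^n\to\mu_\alpha$ in $W_1$.
\end{lemma}

Our constants depend on the drift only through \eqref{split1}, so they are uniform in $n$. Also, $\|\cdot\|_\TV$ is lower semicontinuous under weak convergence. It is therefore enough to prove our estimates when $b_1\in C_b^\infty$, and \emph{we assume this from now on, except in Sections~\ref{sec:approx} and~\ref{examples}}.

In this case $X_t^x-\sigma L_t$ solves an ordinary differential equation, and all derivatives of $x\mapsto X_t^x$ have deterministic bounds on bounded time intervals. Thus the semigroups preserve $\sC$, and the Kolmogorov equations hold on $\sC$. By It\^o's formula, for $f\in\sC$ we have $\mu_\alpha(\sA^Pf)=\mu_2(\sA^Qf)=0$ and
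\begin{gather}
 P_tf-Q_tf=\int_0^tQ_s\,\sD P_{t-s}f\,\dif s,\label{duh}\\
 \mu_2(P_1f)-\mu_2(f)=\int_0^1\mu_2(\sD P_sf)\,\dif s.\label{duh2}
\end{gather}

\section{Proof of Theorem \ref{upper}}

We begin with two regularity lemmas, which are proved in Section~\ref{sec:reg}.

\begin{lemma}\label{grad}
Let $\alpha\in[7/4,2]$, $t\in(0,1]$, $h\in\sC_1$ and $f\in C_b^\infty$. Then
\begin{align}
 \sup\nolimits_x\|\nabla^2P_t^0h(x)\|_\HS&\leq Ct^{-1/\alpha},\label{g1}\\
 \|\nabla P_th\|_\infty+t^{2/7}[\nabla P_th]_{1/2}&\leq C,\label{g2}\\
 t^{4/7}\|\nabla P_tf\|_\infty+t^{6/7}[\nabla P_tf]_{1/2}&\leq C\|f\|_\infty.\label{g3}
\end{align}
Furthermore, for all $t\geq0$,
\begin{equation}\label{contr}
 \|\nabla Q_th\|_\infty\leq C_1\eup^{-C_2t}.
\end{equation}
\end{lemma}

\begin{lemma}\label{ibp}
For each $x\in\rd$ there is a function $J\geq0$ with $\int_0^1J(s)^2\,\dif s\leq Cd$ such that, for all vector fields $F$ with components in $C_b^\infty$,
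\[
 |Q_s(\Div F)(x)|\leq C\big(\sqrt{d/s}+J(s)\big)\|F\|_\infty,\qquad0<s\leq1.
\]
Moreover, $|\mu_2(\Div F)|\leq C\sqrt d\,\|F\|_\infty$.
\end{lemma}

The next lemma compares the generators. Its second assertion is needed only in Section~\ref{sec:lower}. We use the seminorm
\[
 \|f\|_*:=\|\nabla f\|_\infty+[\nabla f]_{1/4}\leq3\|\nabla f\|_\infty+[\nabla f]_{1/2}.
\]

\begin{lemma}\label{gen}
Let $N\geq\sqrt d$, and let $\pi$ be a probability measure such that $|\pi(\Div F)|\leq N\|F\|_\infty$ for all $F$ as in Lemma~\ref{ibp}. Then, for $\alpha\in[7/4,2)$ and $f\in\sC$,
\begin{equation}\label{gen1}
 |\pi(\sD f)|\leq C\eps N\log(1+d)\,\|f\|_*.
\end{equation}
There is also a linear functional $\Lambda_\pi$, independent of $\alpha$, such that $|\Lambda_\pi(f)|\leq CN\log(1+d)\|f\|_*$ and
\begin{equation}\label{gen2}
 |\pi(\sD f)-\eps\Lambda_\pi(f)|\leq C\eps^2N\log^2(1+d)\,\|f\|_*.
\end{equation}
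\end{lemma}

\begin{proof}
We may assume $\|f\|_*\leq1$. Then $|\pi(\sL f)|\leq CN$. Put
\[
 R(r)=\pi\big(H_rf-f-r\I_{\{r\leq1\}}\sL f\big).
\]
For $r\leq1$,
\[
 R(r)=\frac12\int_0^r\pi\Big(\Div\big[\sigma\sigma^\top(H_s\nabla f-\nabla f)\big]\Big)\,\dif s,
\]
and $\|H_s\nabla f-\nabla f\|_\infty\leq2\wedge\Ee|\sigma B_s|^{1/4}\leq C(1\wedge(sd)^{1/8})$. For $r>1$ we use \eqref{heat} and $N\geq\sqrt d$. Together these give
\[
 |R(r)|\leq CN\chi(r),\qquad
 \chi(r):=\begin{cases}r\,(1\wedge(rd)^{1/8}),&r\leq1,\\ \sqrt r,&r>1.\end{cases}
\]
Splitting the integral at $1/d$ and at $1$, we find
\begin{equation}\label{chi}
 \int_0^\infty\chi(r)(1+|\log r|)^k(1\vee r^{1/8})\,\frac{\dif r}{r^2}\leq C\log^{k+1}(1+d),\qquad k=0,1.
\end{equation}
By \eqref{nu} and \eqref{D},
\[
 \frac{\pi(\sD f)}\eps=\frac12\int_0^\infty R(r)\,m_\alpha r^{\eps/2}\,\frac{\dif r}{r^2}+\frac{m_\alpha-1}\eps\,\pi(\sL f).
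\]
As $\eps/2\leq1/8$, the case $k=0$ of \eqref{chi} gives \eqref{gen1}. It also gives the bound on
\[
 \Lambda_\pi(f):=\frac12\int_0^\infty R(r)\,\frac{\dif r}{r^2}-m_2'\,\pi(\sL f),
 \qquad m_2':=\frac{\dif m_\alpha}{\dif\alpha}\Big|_{\alpha=2}.
\]
Finally, $|m_\alpha r^{\eps/2}-1|\leq C\eps(1+|\log r|)(1\vee r^{1/8})$ and $|(m_\alpha-1)/\eps+m_2'|\leq C\eps$. Hence the case $k=1$ gives \eqref{gen2}.
\end{proof}

\begin{lemma}\label{short1}
For $\alpha\in[7/4,2)$, $t\in(0,1]$ and $h\in\sC_1$,
\[
 \|P_th-Q_th\|_\infty\leq C\eps\ell_d.
\]
\end{lemma}

\begin{proof}
In \eqref{duh} we apply \eqref{gen1} with $\pi=\law(Y_s^x)$ and $f=P_{t-s}h$. By Lemma~\ref{ibp} and \eqref{g2},
\[
 |P_th(x)-Q_th(x)|\leq C\eps\log(1+d)\int_0^t\big(\sqrt{d/s}+J(s)\big)(t-s)^{-2/7}\,\dif s.
\]
The integral is at most $C\sqrt d$; for the term containing $J$, use the Cauchy--Schwarz inequality.
\end{proof}

In very high dimension the following estimate is better.

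\begin{lemma}\label{short2}
For $\alpha\in(1,2)$, $t\in(0,1]$ and $h\in\sC_1$,
\[
 \|P_th-Q_th\|_\infty\leq C+C\eps\sqrt d\,\Big[\frac1{\alpha-1}+\log\frac1\eps\Big].
\]
\end{lemma}

\begin{proof}
Drive $X$ and $X^0$ by the same noise from the same point. Then \eqref{split1} gives $|X_t-X_t^0|\leq\|b_1\|_\infty t$, and likewise for $Y$ and $Y^0$. This accounts for the first term, and it remains to estimate $P_t^0h-Q_t^0h$.

Let $n=\lceil t/\eps^2\rceil$, $\tau=t/n\leq\eps^2$ and $u_k=Q^0_{k\tau}h$. Since $b_0$ is dissipative, $u_k\in\sC_1$. We have
\begin{equation}\label{lind}
 P_t^0h-Q_t^0h=\sum_{k=0}^{n-1}P^0_{(n-1-k)\tau}(P_\tau^0-Q_\tau^0)u_k.
\end{equation}
By Gronwall's inequality and \eqref{mom}, $\Ee|X_s^{0,x}-\varphi_s(x)|\leq C\eps\sqrt d/(\alpha-1)$ for $s\leq\tau$. Therefore
\[
 \Ee|X_\tau^{0,x}-\varphi_\tau(x)-\sigma L_\tau|
 \leq\int_0^\tau\Ee|b_0(X_s^{0,x})-b_0(\varphi_s(x))|\,\dif s\leq\frac{C\tau\eps\sqrt d}{\alpha-1}.
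\]
The same bound holds for $Y^0$ and $B$. Since $n\tau\leq1$, \eqref{lind} yields
\begin{equation}\label{lind2}
 \|P_t^0h-Q_t^0h\|_\infty\leq\frac{C\eps\sqrt d}{\alpha-1}+\sum_{k=0}^{n-1}\|\Ee H_{S_\tau}u_k-H_\tau u_k\|_\infty.
\end{equation}
The term $k=0$ is at most $C(\Ee|L_\tau|+\Ee|B_\tau|)\leq C\eps\sqrt d/(\alpha-1)$. We may thus assume $n\geq2$, which implies $\tau\geq\eps^2/2$.

For $k\geq1$, \eqref{g1} with $\alpha=2$ and $\|\sigma\sigma^\top\|_\HS\leq C\sqrt d$ give $\|\sL u_k\|_\infty\leq C\sqrt{d/(k\tau)}$. Together with \eqref{heat} and $k\tau\leq1$, this shows that
\begin{equation}\label{lind3}
 \|\Ee H_{S_\tau}u_k-H_\tau u_k\|_\infty\leq C\sqrt{\frac d{k\tau}}\;\Ee\,\omega(|S_\tau-\tau|).
\end{equation}
Write $S=S'+S''$, where $S'$ is the sum of the jumps of size at most $\eps^3$. By \eqref{nuint},
\[
 |\Ee S_\tau'-\tau|=\tau|m_\alpha\eps^{3\eps/2}-1|\leq C\tau\eps\Big(1+\log\frac1\eps\Big),\qquad
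 \operatorname{Var}S_\tau'\leq C\tau\eps^4\leq C\tau^2\eps^2.
\]
The function $\omega$ is increasing and subadditive, so
\[
 \Ee\,\omega(|S_\tau-\tau|)\leq\Ee|S_\tau'-\tau|+\tau\int_{\eps^3}^\infty\omega\,\dif\nu
 \leq C\tau\eps\Big[\frac1{\alpha-1}+\log\frac1\eps\Big].
\]
We insert this into \eqref{lind3} and \eqref{lind2}, and use $\sum_{k=1}^{n-1}\tau(k\tau)^{-1/2}\leq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We claim that
\begin{equation}\label{onestep}
 \|P_sf-Q_sf\|_\infty\leq C\Psi\|\nabla f\|_\infty,\qquad s\in[0,1],\ f\in\sC.
\end{equation}
If $\eps\sqrt d<1/4$, this follows from \eqref{regime} and Lemma~\ref{short1}. Otherwise $1\leq4\Psi$ and $\eps^{-1}\leq4(d\wedge\eps^{-1})$, and it follows from Lemma~\ref{short2}.

Write $t=n+s$ with an integer $n\geq0$ and $s\in[0,1)$. For $h\in\sC_1$,
\[
 P_th-Q_th=(P_s-Q_s)Q_nh+\sum_{k=0}^{n-1}P_{t-k-1}(P_1-Q_1)Q_kh.
\]
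By \eqref{onestep} and \eqref{contr}, $\|P_th-Q_th\|_\infty\leq C\Psi\sum_{k\geq0}\eup^{-C_2k}\leq C\Psi$. Since also $|Q_th(x)-Q_th(y)|\leq C_1\eup^{-C_2t}|x-y|$, we obtain \eqref{upper1}. For the last assertion, integrate the resulting bound on $P_th(x)-Q_th(y)$ against $\mu_\alpha(\dif x)\mu_2(\dif y)$ and let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{tv}]
The claim is trivial if $\eps\sqrt d\geq1/4$, so we may use \eqref{regime}. For $f\in C_b^\infty$ with $|f|\leq1$, \eqref{duh2} gives
\[
 \mu_\alpha(f)-\mu_2(f)=(\mu_\alpha-\mu_2)(P_1f)+\int_0^1\mu_2(\sD P_sf)\,\dif s.
\]
The first term is $O(\eps\ell_d)$ by \eqref{g3} and Theorem~\ref{upper}. The integrand is $O(\eps\ell_ds^{-6/7})$ by \eqref{g3} and Lemmas~\ref{ibp} and~\ref{gen}.
\end{proof}

\section{Proofs of Lemmas \ref{grad}, \ref{ibp} and \ref{approx}}\label{sec:reg}

\subsection{Bismut's formula}
Let $\alpha\in(1,2]$. Since $b_0$ is dissipative, the derivative of $x\mapsto X_t^{0,x}$ in direction $v$ satisfies $|\nabla_vX_t^{0,x}|\leq|v|$. In particular,
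\begin{equation}\label{b1}
 \|\nabla P_t^0h\|_\infty\leq\|\nabla h\|_\infty.
\end{equation}
We use the following formula of Zhang \cite{Zha}, which is Bismut's formula when $\alpha=2$. It holds for $f\in C_b^1$, invertible $\sigma$ and a $C^1$ drift with bounded derivative:
\[
 \nabla_vP_t^0f(x)=\Ee\left[\frac{f(X_t^{0,x})}{S_t}\int_0^t\big\langle\sigma^{-1}\nabla_vX_s^{0,x},\dif B_{S_s}\big\rangle\right].
\]
Conditionally on $S$, the stochastic integral has second moment at most $C|v|^2S_t$. The Cauchy--Schwarz inequality and \eqref{mom} therefore give $|\nabla P_t^0f|^2\leq Ct^{-2/\alpha}P_t^0(f^2)$. Summing over the components of a vector-valued $F\in C_b^1$, we get
\begin{equation}\label{b2}
 \sup\nolimits_x\|\nabla P_t^0F(x)\|_\HS\leq Ct^{-1/\alpha}\|F\|_\infty,\qquad0<t\leq1.
\end{equation}
For the Gaussian Ornstein--Uhlenbeck semigroup, dimension-free Hilbert--Schmidt bounds of this kind are familiar from Stein's method; see e.g.\ \cite[Lemma 3.3]{AH}.

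\subsection{Proof of Lemma \ref{grad}}

\subsubsection*{Proof of \eqref{g1}}
Differentiating the backward equation in $x$ and applying Duhamel's formula gives
\[
 \nabla P_t^0h=P_t^0\nabla h+\int_0^tP^0_{t-s}\big[(\nabla b_0)^\top\nabla P_s^0h\big]\,\dif s.
\]
By \eqref{split1} and \eqref{b1}, the vector field in brackets is bounded by $C$. We apply \eqref{b2} to each term and use $1/\alpha\leq4/7$.

\subsubsection*{Proof of \eqref{g2} and \eqref{g3}}
We have $[F]_{1/2}^2\leq2\|F\|_\infty[F]_1$. Thus \eqref{b1} and \eqref{g1} imply the first of the estimates
\begin{equation}\label{b3}
 [\nabla P_t^0h]_{1/2}\leq Ct^{-2/7}\|\nabla h\|_\infty,\qquad
 [\nabla P_t^0f]_{1/2}\leq Ct^{-6/7}\|f\|_\infty.
\end{equation}
The second follows from the first, from \eqref{b2} and from $P_t^0=P^0_{t/2}P^0_{t/2}$. For $g\in\sC$,
\[
 P_tg=P_t^0g+\int_0^tP^0_{t-s}\langle b_1,\nabla P_sg\rangle\,\dif s,
\]
and so
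\begin{align}
 \|\nabla P_tg\|_\infty&\leq\|\nabla P_t^0g\|_\infty+C\int_0^t(t-s)^{-1/\alpha}\|\nabla P_sg\|_\infty\,\dif s,\label{b4}\\
 [\nabla P_tg]_{1/2}&\leq[\nabla P_t^0g]_{1/2}+C\int_0^t(t-s)^{-6/7}\|\nabla P_sg\|_\infty\,\dif s.\label{b5}
\end{align}
In \eqref{b4} we bound the kernel by $(t-s)^{-4/7}$ and apply the singular Gronwall inequality \cite[Lemma 7.1.1]{Hen}. With \eqref{b1} and \eqref{b2} this gives $\|\nabla P_th\|_\infty\leq C$ and $\|\nabla P_tf\|_\infty\leq Ct^{-4/7}\|f\|_\infty$. The H\"older bounds now follow from \eqref{b5} and \eqref{b3}.

\subsubsection*{Proof of \eqref{contr}}
This is the reflection coupling argument of Eberle \cite{Ebe}, with the splitting of the noise used in \cite{PW}. We include it to show that no derivative of $b_1$ enters.

Let $\lambda=\|\sigma^{-1}\|_\op^{-1}$. In law, $\sigma B=\lambda B'+(\sigma\sigma^\top-\lambda^2I_d)^{1/2}B''$ with independent Brownian motions $B'$ and $B''$. We couple two solutions by reflection in $B'$ and synchronously in $B''$, and let them move together once they meet. Until then their distance satisfies
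\[
 \dif R_t\leq(M-\theta R_t)\,\dif t+2\lambda\,\dif\widetilde B_t,
\]
where $\widetilde B$ is a real Brownian motion and $M,\theta>0$ come from \eqref{split1}. Put
\[
 k=M/\lambda^2,\qquad\delta=\tfrac k2\eup^{-2kM/\theta},\qquad\psi(r)=1-\eup^{-kr}+\delta r.
\]
Treating $r\leq2M/\theta$ and $r>2M/\theta$ separately, we get
\[
 2\lambda^2\psi''(r)+(M-\theta r)\psi'(r)\leq-Mk\eup^{-kr}+\delta(M-\theta r)\leq-\tfrac12\delta\theta r.
\]
Since $\delta r\leq\psi(r)\leq(k+\delta)r$, It\^o's formula yields $\Ee R_t\leq C_1\eup^{-C_2t}R_0$. This implies \eqref{contr}.\qed

\subsection{Proof of Lemma \ref{ibp}}
We use the standard relative entropy computation for Fokker--Planck equations; compare \cite{BRS}. The process $Z_s=\sigma^{-1}(Y_s^x-\varphi_s(x))$ starts at $0$ and solves $\dif Z_s=\beta_s(Z_s)\,\dif s+\dif B_s$, where
\[
 \beta_s(z)=\sigma^{-1}\big[b(\varphi_s(x)+\sigma z)-b_0(\varphi_s(x))\big],\qquad|\beta_s(z)|\leq C(1+|z|).
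\]
By Gronwall's inequality, $\Ee|Z_s|^2\leq Csd$ and $\Ee|\beta_s(Z_s)|^2\leq Cd$ for $s\leq1$.

The drift is smooth with bounded derivatives. Hence the density $q_s$ of $Z_s$ is a positive Schwartz function, locally uniformly in $s>0$ (cf.\ \cite[Chapter 2]{Nua}), and $\partial_sq_s=\frac12\Delta q_s-\Div(\beta_sq_s)$. Let $\gamma_s$ be the density of $B_s$, and set
\[
 \mathsf E(s)=\int q_s\log\frac{q_s}{\gamma_s}\,\dif z,\qquad
 J(s)^2=\int\Big|\frac{\nabla q_s}{q_s}+\frac zs\Big|^2q_s\,\dif z.
\]
In time-integrated form, the following identities hold:
\begin{align*}
 \frac{\dif}{\dif s}\int q_s\log q_s\,\dif z&=-\frac12\int\frac{|\nabla q_s|^2}{q_s}\,\dif z+\int\langle\beta_s,\nabla q_s\rangle\,\dif z,\\
 -\frac{\dif}{\dif s}\int q_s\log\gamma_s\,\dif z&=\frac ds-\frac{\Ee|Z_s|^2}{2s^2}+\frac{\Ee\langle\beta_s(Z_s),Z_s\rangle}s.
\end{align*}
For the first, differentiate $\int[(q_s+\delta)\log(q_s+\delta)-\delta\log\delta]\,\dif z$, integrate by parts and let $\delta\downarrow0$. The second is It\^o's formula. We add them and use $\int\langle\nabla q_s,z\rangle\,\dif z=-d$ to obtain
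\[
 \mathsf E'(s)=-\frac12J(s)^2+\int\Big\langle\beta_s,\frac{\nabla q_s}{q_s}+\frac zs\Big\rangle q_s\,\dif z
 \leq-\frac14J(s)^2+\Ee|\beta_s(Z_s)|^2.
\]
By Girsanov's theorem, $0\leq\mathsf E(s)\leq\frac12\int_0^s\Ee|\beta_r(Z_r)|^2\,\dif r$. Integrating over $[s_0,1]$ and letting $s_0\downarrow0$ therefore gives $\int_0^1J(s)^2\,\dif s\leq Cd$. An integration by parts now shows that
\[
 |Q_s(\Div F)(x)|\leq C\|F\|_\infty\int|\nabla q_s|\,\dif z
 \leq C\|F\|_\infty\Big(J(s)+\frac{\Ee|Z_s|}s\Big),
\]
which is the first assertion. The second follows from
\[
 \mu_2(\Div F)=\int\!\!\int_0^1Q_s(\Div F)(x)\,\dif s\,\mu_2(\dif x),
\]
because the inner integral is $O(\sqrt d\,\|F\|_\infty)$ uniformly in $x$.\qed

\subsection{Proof of Lemma \ref{approx}}\label{sec:approx}
Here $b_1$ is only bounded and measurable, and $\alpha\in(1,2]$ is fixed. The bounds \eqref{b1}, \eqref{b2} and \eqref{b4} are valid for every such $\alpha$. With the semigroup property they give, uniformly in $n$ and $0<t\leq T$,
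\begin{equation}\label{a1}
 \|\nabla P_t^nh\|_\infty\leq C_{\alpha,T}\|\nabla h\|_\infty,\qquad
 \|\nabla P_t^nf\|_\infty\leq C_{\alpha,T}\,t^{-1/\alpha}\|f\|_\infty.
\end{equation}
For $h\in\sC_1$, It\^o's formula applied to $P^n_{t-s}h(X_s^x)$ yields
\[
 |P_th(x)-P_t^nh(x)|\leq C_{\alpha,t}\int_0^t\Ee|b_1-b_1^n|(X_s^x)\,\dif s.
\]
The right side tends to $0$ because $X_s^x$ has a density. This proves the convergence of the laws. By \eqref{a1}, $x\mapsto\law(X_t^x)$ is then Lipschitz in total variation, so $P$ is strong Feller.

Let $\dif U_t=-U_t\,\dif t+\sigma\,\dif L_t$ with $U_0=0$. Then $U_t$ has the law of $a_t\sigma L_1$ with $0\leq a_t\leq1$. By \eqref{split1},
\[
 \frac{\dif}{\dif t}|X_t-U_t|\leq-c|X_t-U_t|+C(1+|U_t|)\quad\text{for a.e.\ }t.
\]
It follows that
\[
 \|X_t^x\|_{L^p}\leq\eup^{-ct}|x|+C(1+\|L_1\|_{L^p}),\qquad1\leq p<\alpha.
\]
The Krylov--Bogoliubov theorem gives an invariant probability measure. By truncation, every such measure $\mu$ satisfies $\mu(|\cdot|^p)^{1/p}\leq C(1+\|L_1\|_{L^p})$.

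Every such $\mu$ also has full support. For $\alpha=2$ this follows from Girsanov's theorem. For $\alpha<2$, a nonzero $f\geq0$ in $C_c^\infty$ supported outside $\operatorname{supp}\mu$ would give the contradiction $0=\mu(\sA^Pf)=\int\mu(H_rf)\,\nu(\dif r)>0$.

If uniqueness failed, there would be two mutually singular invariant probability measures, with $\mu(A)=1$ and $\mu'(A)=0$, say. The continuous function $P_1\I_A$ would equal $1$ $\mu$-a.e.\ and $0$ $\mu'$-a.e. This is impossible, as both measures have full support.

The same arguments apply to $P^n$. The moment bound with $p>1$ makes $(\mu_\alpha^n)_n$ relatively compact in $W_1$. For $f\in C_b^\infty$, the convergence $P_t^nf\to P_tf$ is locally uniform by \eqref{a1}. Hence every limit point of $(\mu_\alpha^n)_n$ is invariant for $P$ and equals $\mu_\alpha$.\qed

\section{A lower bound for every drift}\label{sec:lower}

In this section $W:=W_1(\mu_\alpha,\mu_2)$. We first prove a lower bound that is sharp unless $\Psi$ is small. We then show that $W$ is almost linear in $\eps$ when $\Psi$ is small, which carries the bound over to the remaining values of $\alpha$.

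\subsection{Jumps out of the typical shell}
We need the concentration inequality
\begin{equation}\label{conc}
 \mu_2\big((g-\mu_2(g)-w)_+\big)\leq C\eup^{-cw^2},\qquad w\geq0,
\end{equation}
for $1$-Lipschitz $g$. It follows from \eqref{contr} by a well-known argument; compare \cite{DGW}. Indeed, we may assume $g\in\sC_1$. Then
\[
 g(Y_t^x)-Q_tg(x)=\int_0^t\langle\nabla Q_{t-s}g(Y_s^x),\sigma\,\dif B_s\rangle
\]
is the terminal value of a continuous martingale with quadratic variation at most $C$. Hence $\Ee(g(Y_t^x)-Q_tg(x)-w)_+\leq C\eup^{-cw^2}$, and we let $t\to\infty$.

Define
\[
 \rho(x)=\big(d+|\sigma^{-1}x|^2\big)^{1/2},\qquad\bar\rho=\mu_2(\rho),\qquad
 V=\sL\rho+\langle b_0,\nabla\rho\rangle.
\]
The function $\rho$ is convex and belongs to $\sC$. By Lemma~\ref{approx}, $\bar\rho\leq C\sqrt d$.

\begin{lemma}\label{rho}
The functions $\rho$ and $V$ are $C$-Lipschitz, and
\begin{equation}\label{r1}
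 \sA^P\rho\geq V-\mu_2(V)-C(1+\eps\sqrt d).
\end{equation}
If $w>0$ and $|\rho(x)-\bar\rho|\leq w$, then
\begin{equation}\label{r2}
 H_r\rho(x)\geq\bar\rho+c\sqrt d\,\omega(r)-Cw\qquad\text{for all }r>0.
\end{equation}
\end{lemma}

\begin{proof}
In the variable $\sigma^{-1}x$ the operator $\sL$ is $\frac12\Delta$. Direct differentiation and $\rho^2\geq d$ give
\[
 |\nabla\rho|\leq C,\qquad\|\nabla^2\rho\|_\op\leq\frac C\rho,\qquad
 \frac{d^2}{2\rho^3}\leq\sL\rho=\frac{d-1}{2\rho}+\frac d{2\rho^3}\leq\frac{\sqrt d}2.
\]
They also give $|\sL\rho^{-k}|\leq Cd\rho^{-k-2}\leq C\rho^{-k}$ for $k=1,3$. Consequently $|\nabla\sL\rho|\leq C$ and $|\sL^2\rho|\leq C\sqrt d$. Since $|b_0(x)|\leq C|x|\leq C\rho(x)$, we get $|\nabla V|\leq C$.

By convexity $H_r\rho\geq\rho$, so the range $r>1$ contributes a nonnegative amount to \eqref{D}. Thus
\[
 \sD\rho\geq-\frac12\|\sL^2\rho\|_\infty\int_0^1r^2\,\nu(\dif r)-|m_\alpha-1|\,\|\sL\rho\|_\infty\geq-C\eps\sqrt d.
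\]
Moreover $|\sA^Q\rho-V|\leq C$ and $\mu_2(\sA^Q\rho)=0$, so $|\mu_2(V)|\leq C$. This proves \eqref{r1}.

By symmetry and the triangle inequality,
\begin{equation}\label{r3}
 H_r\rho(x)\geq\Ee|\sigma^{-1}x+B_r|\geq\Ee|B_r|\geq c\sqrt{rd}.
\end{equation}
If $w\geq\sqrt d$, then $\bar\rho\leq Cw$ and \eqref{r2} follows. If $w<\sqrt d$, then $\rho(x)\leq C\sqrt d$. By \eqref{r3} there is a constant $r_1\geq1$ such that $H_r\rho(x)-\rho(x)\geq c\sqrt{rd}$ for $r\geq r_1$. For $r\leq r_1$, Jensen's inequality and $H_s(\rho^2)=\rho^2+sd$ give
\[
 H_r\rho(x)-\rho(x)=\int_0^rH_s\sL\rho(x)\,\dif s
 \geq\int_0^r\frac{d^2}{2(\rho(x)^2+sd)^{3/2}}\,\dif s\geq cr\sqrt d.
\]
Since $\rho(x)\geq\bar\rho-w$, we obtain \eqref{r2} in this case too.
\end{proof}

\begin{lemma}\label{tail}
Let $I(v)=\int_{\{\omega\geq v\}}\omega\,\dif\nu$. For all $A\geq1$,
\[
 \sqrt d\;I\Big(\frac{A(1+\Psi)}{\sqrt d}\Big)\geq\frac{c\Psi}A.
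\]
\end{lemma}

\begin{proof}
For $v\geq1$ we have $I(v)=\eps m_\alpha v^{1-\alpha}/(\alpha-1)$. For $v<1$ we have $-vI'(v)=\frac12\eps m_\alpha v^{\eps/2}\leq I(1)\leq I(v)$. Hence $vI(v)$ is increasing, that is, $I(Av)\geq I(v)/A$. It suffices to treat $A=1$.

Put $n=d\wedge\eps^{-1}$. Since $\eps\leq1/n$ and $\log n\leq\sqrt n$,
\[
 v_0:=\frac{1+\Psi}{\sqrt d}\leq\frac3{(\alpha-1)\sqrt n}.
\]
If $\alpha\geq3/2$, then $I(v_0)\geq\frac16I(n^{-1/2})\geq c\Psi/\sqrt d$ by \eqref{nuint}. If $\alpha<3/2$, then $n\leq2$. As $(\alpha-1)^{\alpha-1}\geq c$, we get $I(v_0)\geq I(3/(\alpha-1))\geq c\eps/(\alpha-1)\geq c\Psi/\sqrt d$.
\end{proof}

\begin{proposition}\label{direct}
For all $\alpha\in(1,2)$,
\[
 W\geq\frac{c\,\Psi}{\log(\eup+1/\Psi)}.
\]
\end{proposition}

\begin{proof}
By \eqref{conc} and Theorem~\ref{upper}, there is a constant $A_0\geq1$ such that
\[
 \mu_\alpha(|\rho-\bar\rho|)\leq\mu_2(|\rho-\bar\rho|)+CW\leq\tfrac12A_0(1+\Psi).
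\]
Let $A\geq A_0$, $w=A(1+\Psi)$ and $G=\{|\rho-\bar\rho|\leq w\}$. By Markov's inequality, $\mu_\alpha(G)\geq1/2$.

Choose a smooth convex function $\phi$ with $\phi(u)=0$ for $u\leq\bar\rho+2w$ and $\phi(u)=u-\bar\rho-3w$ for $u\geq\bar\rho+4w$. Then $0\leq\phi'\leq1$, $\phi(u)\geq(u-\bar\rho-3w)_+$, and $f=\phi\circ\rho\in\sC$. We bound $\sA^Pf$ from below in two ways.

On $G$ both $f$ and $\nabla f$ vanish, and \eqref{r2} gives $H_rf\geq(c\sqrt d\,\omega(r)-Cw)_+$. By Lemma~\ref{tail},
\begin{equation}\label{onG}
 \sA^Pf=\int_0^\infty H_rf\,\nu(\dif r)\geq c\sqrt d\;I\Big(\frac{Cw}{\sqrt d}\Big)\geq\frac{c\Psi}A\qquad\text{on }G.
\end{equation}
On all of $\rd$, the convexity of $\phi$ gives $\sA^Pf\geq\phi'(\rho)\sA^P\rho$. We have $1+\eps\sqrt d\leq w$ and $w\phi'(\rho)\leq(\rho-\bar\rho-w)_+$. Hence \eqref{r1} implies
\begin{equation}\label{offG}
 \sA^Pf\geq-g,\qquad g:=(\mu_2(V)-V-w)_++C(\rho-\bar\rho-w)_+.
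\end{equation}
The function $g$ is nonnegative and $C$-Lipschitz, and $\mu_2(g)\leq C\eup^{-cw^2}$ by \eqref{conc}. We insert \eqref{onG} on $G$ and \eqref{offG} on its complement into $\mu_\alpha(\sA^Pf)=0$. This yields
\[
 \frac{c_1\Psi}A\leq\mu_\alpha(g)\leq CW+\mu_2(g)\leq CW+C_3\eup^{-c_2A^2}.
\]
Fix a constant $A_1\geq A_0$ such that $C_3A\eup^{-c_2A^2}\leq\frac12c_1\eup^{-A}$ for all $A\geq A_1$, and take $A=A_1\log(\eup+1/\Psi)$. Then $\eup^{-A}\leq\Psi$, so the last term is at most half of the left side. The claim follows.
\end{proof}

\subsection{First order expansion at $\alpha=2$}

\begin{proposition}\label{expand}
There is a number $\kappa\in[0,C\ell_d]$, depending on $b$ and $\sigma$ but not on $\alpha$, such that
\begin{equation}\label{exp}
 |W-\eps\kappa|\leq C(\eps\ell_d)^{7/6}\qquad\text{whenever }\eps\ell_d\leq\tfrac18.
\end{equation}
\end{proposition}

\begin{proof}
Put $\eta=\eps\ell_d\leq1/8$. Then $\eps\sqrt d<1/4$, so \eqref{regime} applies and $W\leq C\eta$. Let $g\in\sC_1$ and $u_s=P_sg-Q_sg$ for $0<s\leq1$. By Lemma~\ref{short1} and \eqref{g2},
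\[
 \|u_s\|_\infty\leq C\eta,\qquad[\nabla u_s]_{1/2}\leq Cs^{-2/7}.
\]
We use the elementary interpolation inequalities
\[
 \|\nabla u\|_\infty\leq\frac2\delta\|u\|_\infty+\delta^{1/2}[\nabla u]_{1/2},\qquad
 [\nabla u]_{1/4}^2\leq2\|\nabla u\|_\infty[\nabla u]_{1/2}.
\]
With $\delta=\eta^{2/3}$ they give $\|u_s\|_*\leq C\eta^{1/6}s^{-2/7}$.

Define $\Lambda(g)=\int_0^1\Lambda_{\mu_2}(Q_sg)\,\dif s$. This functional does not depend on $\alpha$, and $|\Lambda(g)|\leq C\ell_d$. By the invariance of $\mu_\alpha$ and $\mu_2$, by \eqref{duh2}, and by Lemma~\ref{gen} with $\pi=\mu_2$ and $N=C\sqrt d$,
\begin{align*}
 \mu_\alpha(g-Q_1g)=\mu_\alpha(u_1)
 &=\mu_2(u_1)+O(W\eta^{1/6})\\
 &=\int_0^1\mu_2(\sD Q_sg)\,\dif s+\int_0^1\mu_2(\sD u_s)\,\dif s+O(\eta^{7/6})\\
 &=\eps\Lambda(g)+O(\eta^{7/6}).
\end{align*}
In the last step we used \eqref{gen2} for the first integral and \eqref{gen1} for the second. By homogeneity, the error for a general $g\in\sC$ is $O(\eta^{7/6}\|\nabla g\|_\infty)$.

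Now let $h\in\sC_1$. We take $g=Q_kh$ and sum over $k\geq0$. By \eqref{contr},
\[
 \mu_\alpha(h)-\mu_2(h)=\sum_{k\geq0}\mu_\alpha(Q_kh-Q_{k+1}h)=\eps\sum_{k\geq0}\Lambda(Q_kh)+O(\eta^{7/6}),
\]
uniformly in $h$. This proves \eqref{exp} with $\kappa=\sup_{h\in\sC_1}\sum_{k\geq0}\Lambda(Q_kh)$.
\end{proof}

Proposition~\ref{expand} remains true for measurable $b_1$. To see this, apply Lemma~\ref{approx} along a subsequence on which the bounded numbers $\kappa^n$ converge.

\begin{proof}[Proof of Theorem \ref{lower}]
By \eqref{exp}, the limit exists and equals $\kappa\leq C\ell_d$. Put $\eta=\eps\ell_d$. If $\eta\leq1/8$, then $\Psi\asymp\eta$, and Propositions~\ref{direct} and~\ref{expand} give
\[
 \frac\kappa{\ell_d}\geq\frac W\eta-C\eta^{1/6}\geq\frac c{\log(\eup+1/\eta)}-C\eta^{1/6}.
\]
The left side does not depend on $\alpha$. We choose $\alpha$ so that $\eta$ equals a sufficiently small constant, and obtain $\kappa\geq c_3\ell_d$.

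Now let $\alpha\in(1,2)$ be arbitrary. By \eqref{exp} there is a constant $\eta_1\in(0,1/8]$ such that
\[
 W\geq c_3\eta-C\eta^{7/6}\geq\tfrac12c_3\eta\geq c\Psi\qquad\text{if }\eta\leq\eta_1.
\]
If $\eta>\eta_1$, then $\Psi\geq c$, by \eqref{regime} and $\Psi\geq\eps\sqrt d$. In this case Proposition~\ref{direct} gives $W\geq c\Psi$.
\end{proof}

\section{Two examples}\label{examples}

The first example shows that the constants in \textbf{(H1)} alone do not control the speed at which $\mu_\alpha$ tends to $\mu_2$.

\begin{proposition}
Let $d=2$, $\sigma=I_2$ and
\[
 b(x_1,x_2)=\big(-nx_1,\;-x_2+\sqrt n\,|x_1|\big),\qquad n\geq1.
\]
For every $n$, \textup{\textbf{(H1)}} holds with $\theta_0=1/2$ and $K=0$. Nevertheless, for each $\alpha\in(1,2)$,
\[
 \liminf_{n\to\infty}W_1(\mu_\alpha,\mu_2)\geq\pi^{-1/2}.
\]
\end{proposition}

\begin{proof}
With $u=x-y$,
\[
 \langle u,b(x)-b(y)\rangle\leq-nu_1^2-u_2^2+\sqrt n\,|u_1u_2|\leq-\tfrac12|u|^2.
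\]
For $\alpha\in(1,2]$, the first marginal of $\mu_\alpha$ is the law of $(\alpha n)^{-1/\alpha}L_1^{(1)}$, where $L^{(1)}$ is the first coordinate of the noise. The drift has mean zero under $\mu_\alpha$, so
\[
 \int x_2\,\mu_\alpha(\dif x)=\sqrt n\,(\alpha n)^{-1/\alpha}\,\Ee|L_1^{(1)}|.
\]
This equals $\pi^{-1/2}$ for $\alpha=2$, and it tends to $0$ as $n\to\infty$ for $\alpha<2$.
\end{proof}

The second example shows that the factor $\ell_d$ in Corollary~\ref{tv} has the right order.

\begin{proposition}
Let $b(x)=-x$ and $\sigma=I_d$. For all sufficiently large $d$,
\[
 \liminf_{\alpha\uparrow2}\frac{\|\mu_\alpha-\mu_2\|_\TV}{2-\alpha}\geq c\,\ell_d.
\]
\end{proposition}

\begin{proof}
Here $\mu_\alpha$ is the law of $\alpha^{-1/\alpha}S_1^{1/2}B_1$. We test with $f(x)=|x|^{2\iup\xi}$, where $\xi=\sqrt d$; this function has modulus one. By \eqref{Smom},
\[
 \mu_\alpha(f)=\eup^{\iup\xi a(\alpha)}\,\frac{\Gamma(1-2\iup\xi/\alpha)}{\Gamma(1-\iup\xi)}\,\frac{\Gamma(d/2+\iup\xi)}{\Gamma(d/2)},
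\]
where $a$ is a smooth real function independent of $d$. The last quotient has modulus
\[
 \prod_{k\geq0}\Big(1+\frac d{(d/2+k)^2}\Big)^{-1/2}\geq\eup^{-3}.
\]
Hence the derivative of $\mu_\alpha(f)$ at $\alpha=2$ has modulus at least
\[
 \eup^{-3}\xi\,\Big|a'(2)+\frac{\Gamma'(1-\iup\xi)}{2\Gamma(1-\iup\xi)}\Big|.
\]
The claim follows, because $|\Gamma'(1-\iup\xi)/\Gamma(1-\iup\xi)|\sim\log\xi$ as $\xi\to\infty$.
\end{proof}

\end{document}
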